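\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newenvironment{subproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Line fields of nonrecurrent meromorphic functions]
 {A short proof of the absence of line fields\\
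  for nonrecurrent meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rempe and van Strien proved that a transcendental meromorphic function has no
invariant line field on its Julia set if the finite part of its postsingular
set is bounded, it has neither recurrent critical points nor wandering domains,
and its pre-poles have bounded order. We give a short, self-contained proof that
follows a single density point of the line field. Its main new step is an
elementary argument for unbounded orbits, which takes the place of the theory of
quasiconformal conjugacies near infinity. The same argument shows that the
hypothesis on pre-poles can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\Ch$ be a meromorphic function that is neither constant nor a
M\"obius transformation. An invariant line field on the Julia set $J(f)$ gives
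rise to quasiconformal deformations of $f$, and excluding such fields is a
standard step towards density of hyperbolicity. The only rational maps known to
have one are the flexible Latt\`es maps \cite{lattes}. Transcendental examples
exist \cite{el}, so in that setting some hypothesis is needed.

Write $S(f)\subset\Ch$ for the closure of the set of critical and asymptotic
values, and $\PS(f)\subset\Ch$ for the closure of the union of the forward
orbits of the points of $S(f)$. Following Rempe and van Strien, call $f$
\emph{nonrecurrent} if $\PS(f)\cap\C$ is bounded and no critical point $c\in\C$
belongs to its own $\omega$-limit set. We give a simpler proof of their main
result \cite[Theorem 1.1]{rvs}, which extended work of Graczyk, Kotus and
\'Swi\k{a}tek \cite{gks}.

\begin{thm}[Absence of line fields]\label{thm:main}
Suppose that $f$ is nonrecurrent, that it has no wandering domains, and that its
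pre-poles have bounded order. Then $J(f)$ supports no invariant line field,
unless $f$ is a flexible Latt\`es map.
\end{thm}

\begin{remark}
The exception is not written in the arXiv version of \cite[Theorem 1.1]{rvs},
where the interest is in transcendental functions. It is needed for rational
$f$, because flexible Latt\`es maps satisfy all the other hypotheses.
\end{remark}

The proof in \cite{rvs} has three ingredients. The first is a transcendental
version of a theorem of Ma\~n\'e \cite{mane}. The second excludes line fields on
the radial Julia set, and is combined with an ergodicity theorem. It was proved
using Nevanlinna theory and orbifolds, and Mayer and Rempe \cite{mr} later gave
an elementary proof. The third is Rempe's theorem \cite{rempe} that no line field
lives on the points escaping through logarithmic tracts. That theorem rests on
the existence and uniqueness of quasiconformal conjugacies near infinity, and on
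the $\lambda$-lemma.

Here we show that a typical density point of a line field is \emph{conical},
whatever its orbit does, and that one such point forces $f$ to be a Latt\`es
map. The main saving comes from unbounded orbits, where a short computation with
Koebe's theorem replaces the third ingredient altogether. For bounded orbits we
need Ma\~n\'e's theorem at only one point, and a normal family argument replaces
the ``regular sets'' of \cite{rvs}. Apart from four textbook facts listed below,
we use only classical function theory and Lebesgue's differentiation theorem.

One more paragraph of proof gives a stronger statement.

\begin{thm}[Weaker hypotheses]\label{thm:strong}
Suppose that $f$ is nonrecurrent and that no point of a wandering domain has a
bounded orbit. Then $J(f)$ supports no invariant line field, unless $f$ is a
flexible Latt\`es map.
\end{thm}

\begin{remark}
Rational maps have no wandering domains \cite{sullivan}. A recent preprint of Ye
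\cite{ye} shows that every point in a wandering domain of a transcendental
meromorphic function has an unbounded orbit; see also the independent work
\cite{prw,dpu}. Given this result, nonrecurrence is the only hypothesis needed
in Theorem~\ref{thm:strong}. Our proofs do not use these papers.
\end{remark}

Several of the ideas below are borrowed. The induction in
Section~\ref{sec:mane} is Ma\~n\'e's, in the form given by Shishikura and Tan
\cite{st}. From \cite{rvs} we take the choice of the point $y$, and the
observation that only pullbacks meeting the postsingular set have to be small.
Lemma~\ref{lem:shrink} is a variant of the shrinking lemma of \cite{lm}.
Rescaling at a density point is standard \cite{mcmullen}.
Section~\ref{sec:univalent} is a version of the Poincar\'e function argument of
Martin and Mayer \cite{mm} and of Mayer and Rempe \cite{mr}. The argument of
Section~\ref{sec:unbounded} appears to be new. Related results are known for
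escaping points of cosine maps \cite{cjz} and for certain unbounded orbits of
real entire functions \cite{rvs2}.

\subsection*{Structure of the article}
Section~\ref{sec:mane} treats bounded orbits. Sections~\ref{sec:linefields}
and~\ref{sec:univalent} show that only Latt\`es maps have a line field with a
conical density point. Section~\ref{sec:unbounded} treats unbounded orbits, and
Section~\ref{sec:proofs} combines these results.

\subsection*{Basic notation}
We write $D(w,r)$ for a Euclidean disk, $\D=D(0,1)$, and $F(f)$ for the Fatou
set. Let $X=\Ch$ if $f$ is rational and $X=\C$ otherwise, and regard $f$ as a
map on $X$. An orbit is \emph{bounded} if it stays in a compact subset of $X$, so
every orbit of a rational map is bounded. The set of limit points of the orbit of
$z$ is $\omega(z)$. A \emph{pre-pole} is a pole of some iterate $f^n$, and its
\emph{order} is its order as such a pole.

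We use the following standard facts; see \cite[\S\S3--4]{bergweiler} and
\cite[\S10]{milnor}.
\begin{enumerate}
\item[(F1)] $J(f)$ is a nonempty perfect set in which repelling periodic points
 are dense. Hence, if infinitely many iterates map an open set $W$ into the same
 round disk of $\Ch$, then $W\subset F(f)$. (These iterates form a normal
 family, so $W$ contains no repelling periodic point.)
\item[(F2)] If $a\in F(f)$ has a bounded orbit and is not in a wandering domain,
 then every point of $\omega(a)\cap J(f)$ is a parabolic periodic point. (This is
 the classification of periodic Fatou components; orbits in Baker domains are
 unbounded.)
\item[(F3)] An orbit in $J(f)$ that converges to a parabolic cycle lands on it.
\item[(F4)] $f$ is a covering map over every domain disjoint from $S(f)$.
\end{enumerate}

\section{Ma\~n\'e's theorem}\label{sec:mane}

\begin{defn}[Conical points]
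A point $z\in J(f)\cap\C$ is \emph{conical} if there are a round disk
$B\subset\Ch$, times $n_k\to\infty$ and simply connected domains $U_k\subset\C$
containing $z$, such that the maps $f^{n_k}:U_k\to B$ are proper of uniformly
bounded degree and $f^{n_k}(z)$ converges to a point of $B$.
\end{defn}

\begin{thm}[Bounded orbits]\label{thm:bounded}
Suppose that $f$ is nonrecurrent and that no point of a wandering domain has a
bounded orbit. If $z\in J(f)\cap\C$ has a bounded orbit and is not eventually
periodic, then $z$ is conical.
\end{thm}

We keep these hypotheses throughout the section. The compact set
$\omega(z)\subset J(f)\cap X$ contains a point $y$ that is not a parabolic
periodic point. Otherwise it would be countable, and so would have an isolated
point $p$, of period $m$ say. Take a closed disk around $p$ that meets
$\omega(z)$ only in $p$. Every late visit of the orbit to this disk is very close
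to $p$, and so is followed by another visit $m$ steps later. Thus the orbit
converges to the cycle of $p$, contrary to (F3).

Fix such a point $y$. If $y=\infty$, disks near $y$ are taken in the coordinate
$1/w$. In this section, distances and diameters are spherical. A \emph{pullback
of order $n$} of a disk $B$ is a component of $f^{-n}(B)$.

\begin{lem}[Pullbacks of bounded degree are small]\label{lem:shrink}
Let $E\subset X$ be compact, $N\geq1$ and $\eta>0$. The following holds for all
sufficiently small $\eps>0$. Suppose that $D(w,r)\subset D(y,\eps)$, that $U$ is
simply connected, and that $f^n:U\to D(w,r)$ is proper of degree at most $N$. Let
$a\in U$ satisfy $f^n(a)=w$ and $f^j(a)\in E$ for $0\leq j<n$. Then the component
$U'$ of $f^{-n}(D(w,r/2))$ containing $a$ has diameter at most $\eta$.
\end{lem}

\begin{proof}
Let $\phi:\D\to U$ be a Riemann map with $\phi(0)=a$. Then $(f^n\circ\phi-w)/r$
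is a Blaschke product with at most $N$ factors, and at each point of
$\phi^{-1}(U')$ some factor has modulus less than $2^{-1/N}$. So the connected
set $\phi^{-1}(U')\ni0$ is covered by $N$ hyperbolic disks whose radius depends
only on $N$. Hence $U'\subset\phi(D(0,t))$ for some $t=t(N)<1$.

Suppose that the lemma fails for a sequence $\eps_k\to0$, with corresponding
times $n_k$ and maps $\phi_k$. Fix three periodic points whose orbits avoid $y$.
For large $k$ the map $\phi_k$ omits them, so a subsequence converges locally
uniformly. The limit $\phi$ is nonconstant, since $\phi_k(D(0,t))$ has diameter
greater than $\eta$. Thus a fixed neighborhood $W$ of $b=\phi(0)$ lies in
$\phi_k(\D)$ for large $k$, and $f^{n_k}\to y$ uniformly on $W$. No iterate is
constant, so $n_k\to\infty$. Then $b\in F(f)$ by (F1), and the orbit of $b$ lies
in $E$ by continuity. Since $y\in\omega(b)$, this contradicts (F2).
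\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $K$ be the union of $\PS(f)\cap X$ and the closure of the orbit of $z$. It is
compact, and $f(K)\cap X\subset K$. Let $E\subset X$ be a compact neighborhood of
$K$. Let $C$ be the finite set of critical points in $E$, and $N$ the product of
their local degrees. The only point of $C$ that can be recurrent is $\infty$,
for rational $f$. In that case it is isolated in $\PS(f)$, hence periodic, and
its orbit lies in $F(f)$.

Choose $0<\delta<\dist(z,\infty)$ so small that the following hold.
\begin{enumerate}
\item[(a)] $\dist(f^j(c),c)>\delta$ for every nonperiodic $c\in C$ and every
 $j\geq1$ for which $f^j(c)$ is defined.
\item[(b)] Let $W$ be a simply connected domain of diameter at most $\delta$, and
 let $W'$ be a component of $f^{-1}(W)$ that meets $E$. Then $W'$ is simply
 connected and $f:W'\to W$ is proper. This map is conformal, or else $W'$
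 contains a point $c\in C$ and the degree is the local degree at $c$. If $W'$
 meets $K$, then $W'\subset E$.
\end{enumerate}
Property (b) holds for small $\delta$ because $E$ is compact and $f$ is
conformally equivalent to a power map near each point of $E$.

Let $M$ be such that every disk can be covered by $M$ disks of a quarter of its
radius, with centers in it. Choose $\eps$ as in Lemma~\ref{lem:shrink} for
$\eta=\delta/(MN)$, and so small that $D(y,\eps)$ has diameter at most $\delta$
and misses the orbit of any periodic point of $C$. Call a disk $D(w,r)$
\emph{admissible} if $D(w,2r)\subset D(y,\eps)$.

\begin{claim}
If a pullback of order $n$ of an admissible disk meets $K$, then it is simply
connected, has diameter at most $\delta$, and is mapped properly by $f^n$ with
degree at most $N$.
\end{claim}

\begin{subproof}
This is clear for $n=0$. Let $n\geq1$, and assume it for all smaller orders.

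\emph{Degree.} Let $U_n$ be any pullback of order $n$ of an admissible disk
$U_0$, and suppose that it contains a point $a$ with $f^j(a)\in E$ for
$0\leq j<n$. We show that $U_n$ is simply connected and is mapped properly with
degree at most $N$. Let $U_j$ be the pullback of order $j$ containing
$f^{n-j}(a)$. Suppose that $j<n$ and that $U_j$ is simply connected. If $U_j$
misses $K$, then $f:U_{j+1}\to U_j$ is conformal by (F4). If $U_j$ meets $K$,
then its diameter is at most $\delta$, and (b) applies. So all the $U_j$ are
simply connected and all these maps are proper.

No point $c\in C$ lies in both $U_i$ and $U_j$ with $i<j$. Indeed, such a point
is not periodic, by the choice of $\eps$. The set $U_i$ would contain both $c$
and $f^{j-i}(c)\in K$, and so would have diameter at most $\delta$, contrary to
(a). Hence the total degree is at most $N$.

\emph{Diameter.} Now let $V$ be a pullback of order $n$ of an admissible disk
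$B=D(w,r)$, and suppose that $V$ meets $K$. The intermediate pullbacks
$V_0=B,V_1,\dots,V_n=V$ all meet $K$. By the induction hypothesis and (b), the
sets $V_1,\dots,V_n$ lie in $E$. So the first step applies to every pullback of
order $n$ of an admissible disk that meets $V$, and in particular to $V$ itself.

Cover $B$ by disks $D(w_i,r/4)$ with $w_i\in B$ and $1\leq i\leq M$. The disks
$D(w_i,r/2)$ are admissible. The points $w_i$ have at most $MN$ preimages in $V$
altogether. By Lemma~\ref{lem:shrink}, the pullback of $D(w_i,r/4)$ containing
such a preimage of $w_i$ has diameter at most $\eta$. These pullbacks cover $V$,
since a segment in $B$ from $f^n(v)$ to $w_i$ lifts to a path in $V$ starting at
any given $v\in V$. As $V$ is connected, its diameter is at most $MN\eta=\delta$.
\end{subproof}

Choose $n_k\to\infty$ with $f^{n_k}(z)\to y$, and apply the claim to the pullbacks
of $D(y,\eps/2)$ of order $n_k$ containing $z$. They lie in $\C$ because
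$\delta<\dist(z,\infty)$. So $z$ is conical.
\end{proof}

\section{Line fields}\label{sec:linefields}

For a measurable function $\mu$ and a nonconstant meromorphic function $g$, put
$g^*\mu=(\mu\circ g)\,\overline{g'}/g'$. An \emph{invariant line field on $J(f)$}
is a measurable function $\mu$ with $f^*\mu=\mu$, such that $|\mu|=1$ on a subset
of $J(f)$ of positive area and $\mu=0$ elsewhere. Identities between line fields
are understood almost everywhere. In Sections~\ref{sec:linefields}
to~\ref{sec:unbounded}, $\mu$ denotes such a field.

We call $z\in\C$ a \emph{density point} of $\mu$ if $|\mu(z)|=1$ and
\[ \frac1{r^2}\int_{D(z,r)}|\mu-\mu(z)|\to0\qquad\text{as }r\to0. \]
Almost every point with $|\mu(z)|=1$ has this property, and each such point is
also a density point of the set $J(f)$. We say that $\mu$ is \emph{univalent} on
a domain $W\subset\C$ if $W$ is the image of a univalent map $g$ for which
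$g^*\mu$ is a nonzero constant.

\begin{lem}[Rescaling]\label{lem:rescale}
Let $z$ be a density point of $\mu$. Let $\phi_k:\D\to\C$ be univalent, with
$r_k=|\phi_k'(0)|\to0$ and $|\phi_k(0)-z|=O(r_k)$. Then, along a subsequence,
$(\phi_k-\phi_k(0))/r_k$ converges to a univalent map $\psi$, and
\[ \phi_k^*\mu\to\mu(z)\,\overline{\psi'}/\psi'
   \qquad\text{in }L^1_{\mathrm{loc}}(\D). \]
\end{lem}

\begin{proof}
Koebe's theorem gives the limit $\psi$. For compact $Q\subset\D$, it also gives a
constant $c$ such that $|\phi_k'|\geq r_k/c$ on $Q$ and
$\phi_k(Q)\subset D(z,cr_k)$. Hence
\[ \int_Q|\mu\circ\phi_k-\mu(z)|
   \leq\frac{c^2}{r_k^2}\int_{D(z,cr_k)}|\mu-\mu(z)|\to0. \qedhere \]
\end{proof}

\begin{prop}[Conical density points]\label{prop:conical}
If some density point $z$ of $\mu$ is conical, then $\mu$ is univalent on some
domain.
\end{prop}

\begin{proof}
Take Riemann maps $\phi_k:\D\to U_k$ with $\phi_k(0)=z$. By (F1) and Koebe's
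theorem, $\phi_k'(0)\to0$. If we identify $B$ with $\D$, the maps
$h_k=f^{n_k}\circ\phi_k$ become Blaschke products of bounded degree, with
$h_k(0)$ converging in $\D$. So a subsequence converges to a nonconstant map $h$.

Let $D$ be a disk such that $h$ is finite and injective near $\overline D$. Then
$h_k^*\mu\to h^*\mu$ in $L^1(D)$. This is clear for a continuous function in
place of $\mu$, and it follows for $\mu$ by approximation in $L^1$, because
eventually the $h_k$ are injective on $D$ with derivatives bounded away from $0$.
Since $h_k^*\mu=\phi_k^*\mu$, Lemma~\ref{lem:rescale} gives
$h^*\mu=\mu(z)\overline{\psi'}/\psi'$ on $D$. Thus
$(h\circ\psi^{-1})^*\mu=\mu(z)$ on $\psi(D)$.
\end{proof}

\section{Univalent line fields}\label{sec:univalent}

A rational map $f$ is a \emph{flexible Latt\`es map} if $f\circ g=g\circ A$ for
an elliptic function $g$ of order two and an affine map $A$ with integer slope
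$A'$; see \cite{lattes}.

\begin{thm}[Maps with a univalent line field]\label{thm:univalent}
If $\mu$ is univalent on some domain, then $f$ is a flexible Latt\`es map.
\end{thm}

\begin{proof}
Let $g$ be univalent with $g^*\mu=\kappa$, a nonzero constant. The image of $g$
lies in $J(f)$, because $J(f)$ is closed and $\mu$ vanishes outside it. By (F1)
we may assume that $g(0)$ is a repelling periodic point, of period $m$. A
holomorphic germ $A$ with $A^*\kappa=\kappa$ has real derivative, and is
therefore affine with real slope. So near $0$ we have
\begin{equation}\label{eq:poincare}
 f^m(g(\zeta))=g(\lambda\zeta),\qquad\lambda\in\R,\quad|\lambda|>1.
\end{equation}
The formula $g(\zeta)=f^{km}(g(\zeta/\lambda^k))$ extends $g$ meromorphically to
$\C\setminus\Sigma$, where $\Sigma$ is closed and countable, and we take $\Sigma$
as small as possible. The extension still satisfies \eqref{eq:poincare} and
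$g^*\mu=\kappa$.

Let $h$ be either $g$ or $f\circ g$, so that $h^*\mu=\kappa$. Suppose that
$h(b)=g(a)$ and that $g$ is injective near $a$. Then the germ $g^{-1}\circ h$ at
$b$ preserves $\kappa$. The complement of a closed countable set is connected, so
the identity theorem gives
\begin{equation}\label{eq:affine}
 h=g\circ A,\qquad\text{where $A$ is affine with real slope and $A(b)=a$.}
\end{equation}
Let $\Gamma$ be the group of affine maps $A$ with real slope and $g\circ A=g$.
It preserves $\Sigma$. By \eqref{eq:affine}, we have $g^{-1}(g(a))=\Gamma a$ for
all $a$ near $0$.

\begin{claim} $\Sigma$ is empty. \end{claim}

\begin{subproof}
Otherwise $\Sigma$ has an isolated point $s\neq0$, which is an essential
singularity of $g$. By Picard's theorem, $f^m\circ g$ has no limit at $s$, so
$\lambda s\in\Sigma$ by \eqref{eq:poincare}. Picard's theorem also gives a point
$a$ near $0$ and maps $A_k\in\Gamma$ with $A_k(a)\to s$. Then
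\[ |A_k'|=\frac{\dist(A_k(a),\Sigma)}{\dist(a,\Sigma)}\to0. \]
So $A_k(s)$ and $A_k(\lambda s)$ are distinct points of $\Sigma$, and both tend
to $s$. This is impossible, as $s$ is isolated.
\end{subproof}

Thus $g$ is meromorphic in $\C$. It is nonconstant, so $\Gamma$ contains no
contraction, and all slopes in $\Gamma$ are $\pm1$. Hence every $\Gamma$-orbit
consists of at most two cosets of the group $\Lambda$ of periods of $g$.

Suppose that $\Lambda$ lies in a line $L$ through $0$. By (F1), there is
$\zeta\notin L$ near $0$ such that $g(\zeta)$ is periodic. By
\eqref{eq:poincare}, we have $\lambda^k\zeta\in g^{-1}(g(\zeta))=\Gamma\zeta$ for
infinitely many $k$. But $\Gamma\zeta$ stays within a bounded distance of $L$,
while $\dist(\lambda^k\zeta,L)\to\infty$.

So $\Lambda$ is a lattice, and $g$ is elliptic of order two. In particular $g$ is
surjective, and \eqref{eq:affine} gives $f\circ g=g\circ A$. At a pole of $g$,
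this identity shows that $f$ has a limit at $\infty$, so $f$ is rational. It also
shows that $A'\Lambda\subset\Lambda$, and since $A'$ is real, $A'\in\Z$.
\end{proof}

\section{Unbounded orbits}\label{sec:unbounded}

In this section $f$ is transcendental, $\PS(f)\cap\C$ is bounded, and $z$ is a
density point of $\mu$ that is not a pre-pole and has an unbounded orbit. Choose
$R>0$ such that $\Delta=\{w\in\C:|w|>R\}$ misses $\PS(f)$. Let $n$ run through a
sequence along which $f^n(z)\in\Delta$ and $f^n(z)\to\infty$, and let $U_n$ be
the component of $f^{-n}(\Delta)$ containing $z$. By (F4), $f^n:U_n\to\Delta$ is
a covering. Let $d_n\leq\infty$ be its degree.

\begin{lem}[Finite degree]\label{lem:finite}
If $d_n<\infty$, then $d_n$ is the order of a pre-pole. If $(d_n)$ has a bounded
subsequence, then $z$ is conical.
\end{lem}

\begin{proof}
If $d_n<\infty$, there is a conformal map $\chi_n:\D\setminus\{0\}\to U_n$ with
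\begin{equation}\label{eq:chi}
 f^n(\chi_n(u))=c_nu^{-d_n},\qquad|c_n|=R.
\end{equation}
Being injective, it extends to a univalent map $\D\to\Ch$. Put $p=\chi_n(0)$. If
$f^j(p)=\infty$ for some $0\leq j<n$, then by Picard's theorem
$f^{j+1}\circ\chi_n$ maps a sequence tending to $0$ to a single periodic point,
contrary to \eqref{eq:chi}. So $p\in\C$ is a pole of $f^n$ of order $d_n$, and
$f^n:\chi_n(\D)\to\Delta\cup\{\infty\}$ is proper of degree $d_n$. Both
statements follow.
\end{proof}

When $d_n=\infty$, we use logarithmic coordinates, in which the line field is
periodic. This forces the inverse of $\log f^n$ to be almost affine wherever its
image is small and close to $z$. We obtain a contradiction by moving away from
$z$ until it first fails to be almost affine.

\begin{prop}[No logarithmic tracts]\label{prop:tracts}
We have $d_n<\infty$ for all large $n$.
\end{prop}

\begin{proof}
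Otherwise we may assume that $d_n=\infty$ for all $n$. Then there are conformal
maps $\phi_n$ from the right half-plane onto $U_n$ with
\begin{equation}\label{eq:phi}
 f^n(\phi_n(w))=c_ne^w,\qquad|c_n|=R,\qquad\phi_n(x_n)=z,
\end{equation}
where $x_n=\log(|f^n(z)|/R)\to\infty$. By invariance,
$\phi_n^*\mu=(c_n\exp)^*\mu$ has period $2\pi i$.

For $t>0$, put $\ell_n(t)=t|\phi_n'(t)|$. Let $t_n$ be the smallest $t\geq x_n$
at which
\begin{equation}\label{eq:stop}
 t\,\re\frac{\phi_n''(t)}{\phi_n'(t)}\leq-\frac12,
\end{equation}
with $t_n=\infty$ if there is none. Then $\sqrt t\,|\phi_n'(t)|$ increases from
$x_n$ to $t_n$. So, for finite $t\in[x_n,t_n]$,
\begin{equation}\label{eq:close}
 |\phi_n(t)-z|\leq\sqrt t\,|\phi_n'(t)|\int_{x_n}^t\frac{ds}{\sqrt s}
 \leq2\ell_n(t).
\end{equation}

\begin{claim}
$t_n$ is finite for large $n$, and $\ell_n(t_n)\to0$.
\end{claim}

\begin{subproof}
Since $z$ is a density point of $J(f)$, for all small $r>0$ every disk of radius
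$r/5$ in $D(z,3r)$ meets $J(f)$. Fix such an $r$. For large $n$, the domain $U_n$
contains no disk of radius $r/4$ with center within $2r$ of $z$. Otherwise one
disk of radius $r/5$ in $D(z,3r)$ would lie in infinitely many $U_n$, contrary
to (F1).

On the other hand, $\phi_n$ is univalent on $D(t,t)$, so
$U_n\supset D(\phi_n(t),\ell_n(t)/4)$ by Koebe's theorem. Hence, for large $n$,
we have $\ell_n(x_n)<r$, and by \eqref{eq:close} the function $\ell_n$ does not
take the value $r$ between $x_n$ and $t_n$. So $\ell_n<r$ there. Since
$\ell_n(t)/\sqrt t$ increases on this interval, $t_n$ is finite. As $r$ can be
taken arbitrarily small, $\ell_n(t_n)\to0$.
\end{subproof}

By the claim and \eqref{eq:close}, Lemma~\ref{lem:rescale} applies to the maps
$\Phi_n(\zeta)=\phi_n(t_n+t_n\zeta)$ on $\D$, and gives a limit $\psi$. The field
$\Phi_n^*\mu$ has period $2\pi i/t_n$, which tends to $0$. So its continuous
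limit $\mu(z)\overline{\psi'}/\psi'$ is constant on vertical segments. The
derivative of $\arg\psi'$ in the vertical direction is $\re(\psi''/\psi')$, which
therefore vanishes identically. But \eqref{eq:stop} gives
\[ \re\frac{\psi''(0)}{\psi'(0)}
  =\lim t_n\re\frac{\phi_n''(t_n)}{\phi_n'(t_n)}\leq-\frac12, \]
a contradiction.
\end{proof}

\subsection*{Pre-poles of high order}
The next statement is needed only for Theorem~\ref{thm:strong}.

\begin{prop}[Bounded degree]\label{prop:high}
The sequence $(d_n)$ has a bounded subsequence.
\end{prop}

\begin{proof}
Otherwise, by Proposition~\ref{prop:tracts}, we may assume that the $d_n$ are
finite and tend to $\infty$. Normalize the maps in \eqref{eq:chi} so that
$z=\chi_n(u_n)$ with $u_n>0$, and put $u=e^{-3}$. After passing to a subsequence,
there are two cases.

Suppose that $u_n\geq u$ for all $n$. Then $\phi_n(w)=\chi_n(e^{-w/d_n})$ maps
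the right half-plane onto $U_n$ and satisfies \eqref{eq:phi} with $x_n\leq3d_n$.
Since $3<\pi$, it is univalent on $D(t,t)$ for $t\leq3d_n$. At $t=3d_n$, Koebe's
distortion estimate gives
\[ t\,\re\frac{\phi_n''(t)}{\phi_n'(t)}
  =-3\re\Bigl(1+u\frac{\chi_n''(u)}{\chi_n'(u)}\Bigr)
  \leq-3\,\frac{1-4u+u^2}{1-u^2}<-\frac12. \]
So $t_n\leq3d_n$, and the proof of Proposition~\ref{prop:tracts} applies without
change.

Suppose that $u_n<u$ for all $n$. By Koebe's theorem,
$|\chi_n(0)-z|=O(|\chi_n'(0)|)$, and $\chi_n(\D)$ contains a disk around $z$ of
radius comparable to $|\chi_n'(0)|$. So $\chi_n'(0)\to0$ by (F1), and
Lemma~\ref{lem:rescale} gives a continuous limit $\nu$ of $\chi_n^*\mu$ with
$|\nu|=1$. By \eqref{eq:chi}, $\chi_n^*\mu$ is invariant under rotation by
$2\pi/d_n$, so $\nu$ is invariant under all rotations. Rotation by $\pi/2$ gives
$\nu(\zeta)=-\nu(i\zeta)$, which is impossible at $\zeta=0$.
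\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be an invariant line field on $J(f)$. There are only countably many
pre-poles and eventually periodic points, so $\mu$ has a density point $z$ that
is neither. If the orbit of $z$ is bounded, then $z$ is conical by
Theorem~\ref{thm:bounded}. Otherwise $f$ is transcendental, and the degrees $d_n$
are eventually finite by Proposition~\ref{prop:tracts}. By Lemma~\ref{lem:finite}
they are orders of pre-poles, and hence bounded, so again $z$ is conical. By
Proposition~\ref{prop:conical} and Theorem~\ref{thm:univalent}, $f$ is a flexible
Latt\`es map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
The proof is the same, with Proposition~\ref{prop:high} in place of the bound on
the order of pre-poles.
\end{proof}

\end{document}
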